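\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\LL{\mathcal L}
\def\RR{\mathcal R}
\def\Ve{V_{\rm eig}}
\def\Vt{V_{\rm tail}}

\begin{document}
\title{Tails versus eigenvalues in the spreading of modulational instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed at which modulational instability invades a continuous wave is determined for the nonlinear Schr\"odinger equation. For every smooth, exponentially localized perturbation that is not reflectionless, it is proved to be the largest of three velocities: that of the auto-modulation wedge, that of the eigenvalues in one lobe of the spectral plane, and that of the singularities which the tail of the input creates in the other lobe. The eigenvalues of super-regular breathers have no effect of their own on it. Among inputs with slower than exponential decay, some are shown to stay inside the wedge and others to spread faster than any linear rate.
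\end{abstract}

\maketitle

Modulational instability (MI) amplifies slow modulations of a continuous wave (CW). In optical fibers, as in many other media, it is governed by the focusing nonlinear Schr\"odinger equation (NLSE) \cite{ZO09}. A localized seed destroys the CW in a time interval that widens with distance. The rate of this widening is a basic observable of the nonlinear stage of MI, yet it is known only for restricted classes of inputs.

Two mechanisms are known to set this rate. The first is the auto-modulation, a modulated periodic wave that fills the wedge $|t|<V_wz$, with $V_w=4\sqrt2$ on a unit background \cite{El93,BM16,Kraych19}. Its rigorous description by the inverse scattering transform \cite{BM17}, recently refined at the edge of the wedge \cite{ZGW26}, assumes a perturbation that is integrable with weight $e^{|t|}$ and has no discrete spectrum.

The second mechanism is the emission of breathers, in particular of pairs of super-regular breathers (SRBs) \cite{ZG13,Kibler15}. Their velocity is linked to the MI gain $g(\omega)=\omega\sqrt{4-\omega^2}$ \cite{Liu18} and can exceed $V_w$. Conforti \emph{et al.} \cite{CLBT18} showed numerically that the two mechanisms coexist. They found fast SRBs for a sech envelope of width $t_0$ but not for a Gaussian one, and obtained the velocity $g(\omega)t_0$ by a heuristic argument (see also \cite{TC19}). In that work the breathers are identified with discrete eigenvalues. Likewise, Refs.~\cite{BLM18,BLM21} add one pair of simple eigenvalues to the setting of \cite{BM17}, and predict a breather outside the wedge whenever the velocity of the eigenvalue exceeds $V_w$.

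Here we determine the spreading speed for exponentially localized inputs of any amplitude, decay rate and discrete spectrum. The main new ingredient is a converse to the usual asymptotic analysis: if the CW survives beyond a ray, then a Jost solution must continue analytically to a specific domain. We prove that this condition, with the absence of eigenvalues from a second domain, is also sufficient. The outcome is an exact counterpart, for the NLSE, of the distinction between pulled, pushed and tail-driven fronts in dissipative systems \cite{vS03}. It also shows that SRB eigenvalues are neither necessary nor sufficient for a disturbance to outrun the wedge.

We use the normalization of \cite{CLBT18} with unit background,
\begin{equation}\label{nls}
iq_z+q_{tt}+2(|q|^2-1)q=0,\qquad q\to q_\pm\ \ (t\to\pm\infty),
\end{equation}
where $|q_\pm|=1$ and, without loss of generality, $q_+=1$. Throughout, the input is smooth, and $q(t,0)-q_\pm$ decays at $\pm\infty$ faster than any power, together with all its derivatives. This class is preserved as long as $q$ is bounded, and we check below that no blow-up occurs. The input is called exponentially localized if $e^{\mu|t|}[q(t,0)-q_\pm]$ is integrable at $\pm\infty$ for some $\mu>0$. Since the CW can acquire a slowly varying phase, we measure the disturbance by
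\begin{equation}
\Delta(t,z)=\min_{\gamma\in\mathbb R}\ \max_{|t'-t|\le1,\ |z'-z|\le1}|q(t',z')-e^{i\gamma}|.
\end{equation}
The evolution is \emph{confined at speed} $V>0$ if $\sup_{t\ge Vz}\Delta(t,z)\to0$ as $z\to\infty$. The \emph{spreading speed} $V_*$ is the infimum of such $V$, and $V_*=\infty$ if there is none. The side $t<0$ follows by reflection.

Equation (\ref{nls}) is the compatibility condition of
\begin{equation}\label{lax}
\phi_t=X\phi,\quad \phi_z=T\phi,\qquad X=ik\sigma_3+Q,\quad T=-2kX+i\sigma_3(Q_t+|q|^2-1),\quad
Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix}.
\end{equation}
A subscript $0$ refers to $q=1$. As in \cite{BilM19}, we use the fundamental matrix $\Phi(t,z,k)$ with $\Phi(0,0,k)=I$. It is entire in $k$, and unitary for real $k$. We identify a solution of (\ref{lax}) with its value at $t=z=0$ whenever we discuss its dependence on $k$. Let $D$ be the upper half $k$-plane cut along $(0,i]$. The function $\lambda=\sqrt{k^2+1}\sim k$ maps $D$ onto $\Im\lambda>0$, and the right bank of the cut onto $0<\lambda<1$. We set
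\begin{equation}
\zeta=k+\lambda,\qquad \theta=\lambda(t-2kz),\qquad
E=(E_1,E_2)=\begin{pmatrix}1&i/\zeta\\ i/\zeta&1\end{pmatrix},\qquad d=\det E=\frac{2\lambda}{\zeta},
\end{equation}
so that $X_0E=i\lambda E\sigma_3$.

We recall the standard properties of the Jost solutions of (\ref{lax}) \cite{BK14,BM17}. They are fixed by $(\phi_{+1},\phi_{+2})\sim Ee^{i\theta\sigma_3}$ as $t\to+\infty$ and $\phi_{-2}\sim(iq_-/\zeta,1)^{\sf T}e^{-i\theta}$ as $t\to-\infty$. They solve Volterra equations, which for $m=\phi_{+2}e^{i\theta}$ read
\begin{equation}\label{volt}
m(t)=E_2-\int_t^\infty e^{(X_0+i\lambda)(t-t')}\,[Q(t')-Q_0]\,m(t')\,dt'.
\end{equation}
The columns $\phi_{+1}$ and $\phi_{-2}$ are holomorphic in $D$ and, for our inputs, smooth in $\zeta$ up to the boundary. The eigenvalues are the zeros of $s_{22}=\det(\phi_{+1},\phi_{-2})/d$. The input is reflectionless if $s_{12}=\det(\phi_{-2},\phi_{+2})/d$ vanishes identically on the boundary of $D$. For large real $k$, $s_{12}$ decays faster than any power. The values on the two banks of the cut are related by
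\begin{equation}\label{sym}
\phi_{+2}(\zeta)=(i/\zeta)\,\phi_{+1}(-1/\zeta),
\end{equation}
and $E_2$, $E_1$ obey the same relation. As $k\to\infty$ in $D$, we have $s_{22}\to1$ and
\begin{equation}\label{large}
M:=(\phi_{+1},\phi_{-2}/s_{22})\,e^{-i\theta\sigma_3}=I+O(1/k),\qquad kM_{12}\to iq/2,\qquad kM_{21}\to iq^*/2.
\end{equation}
The column $\phi_{+2}$ continues through the right bank to $\Im\lambda<0$, but in general not into $D$. If $e^{\mu t}[q(t,0)-1]$ is integrable at $+\infty$, Eq.~(\ref{volt}) extends it to the strip $0<2\Im\lambda<\mu$.

The relevant geometry is that of the breather velocity $V_s$, defined by $\Im\theta=(t-V_sz)\Im\lambda$. Writing $\zeta=ie^{\eta-i\alpha}$, with $\eta>0$ and $|\alpha|<\pi/2$, we have
\begin{equation}\label{vel}
V_s(k)=\frac{2\Im(k\lambda)}{\Im\lambda}=2\sin\alpha\left(2\sinh\eta+\frac1{\sinh\eta}\right),
\end{equation}
which reduces to $4k+2/k$ on the real axis. For $0<V<V_w$ the set $V_s>V$ is connected, and it stretches from the right bank to infinity. For $V\ge V_w$ it splits into two lobes, as in Fig.~4 of \cite{CLBT18}. The left lobe $\LL_V$, where $\sinh\eta<1/\sqrt2$, is attached to the right bank and hosts the eigenvalues of fast SRBs. The right lobe $\RR_V$, where $\sinh\eta>1/\sqrt2$, is unbounded. In the $\lambda$-plane, $\LL_V$ lies between the real axis and the arc
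\begin{equation}\label{arc}
\Re\lambda=\frac V4\tanh2\eta,\qquad
\tan\arg\lambda=\frac2V\sqrt{\frac{(1+2p)^2-V^2p/4}{1+p}},\qquad p=\sinh^2\eta\le\frac12 .
\end{equation}
Along this arc $\Re\lambda$ increases, while $\arg\lambda$ decreases from $\arctan(2/V)$ to zero.

We say that $\phi_{+2}$ \emph{continues to} $\LL_V$ if its values on the open right bank are the continuous boundary values of a function holomorphic in $\LL_V$. Let $\Vt$ be the infimum of the $V\ge V_w$ for which this is so. When $\Vt>V_w$, it is the velocity of the fastest singularity met in the left lobe. It is unchanged if the input is modified on any half-line $t\le t_1$, because the transfer matrix over a finite interval is entire in $k$. Let $\Ve$ be the supremum of $V_s$ over the eigenvalues in $\RR_{V_w}$, or zero if there are none. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} {\itshape
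{\rm(i)} If the evolution is confined at a speed $V\ge V_w$, then $s_{22}$ has no zeros in $\RR_V$, and $\phi_{+2}$ continues to $\LL_V$. If it is confined at a speed $V<V_w$, then $s_{12}=0$ on the right bank.

{\rm(ii)} Conversely, let $V\ge V_w$. Suppose that $s_{22}$ has no zeros in $\RR_V$ and that $\phi_{+2}$ has a bounded continuation to $\LL_V$. Suppose also that the real zeros of $s_{22}$ with $k\ge1/\sqrt2$ are finite in number and order. Then the evolution is confined at every speed larger than $V$.

{\rm(iii)} For every exponentially localized input,
\begin{equation}\label{main}
V_*=\max\{V_w,\Ve,\Vt\},
\end{equation}
except that a reflectionless input may have $V_*<V_w$ when the right side equals $V_w$.}
\medskip

Before giving the proof, we apply this result to inputs of the type considered in \cite{CLBT18},
\begin{equation}\label{IV}
q(t,0)=1+ae^{i\varphi}f(t)\cos\omega t,\qquad a>0,\quad \omega\ge0 .
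\end{equation}
The Volterra equations show that $s_{22}$ depends continuously on the input in $L^1$, uniformly outside any neighborhood of $k=i$. In particular, for small $a$ there are no zeros outside such a neighborhood, and $\Ve=0$.

Consider first steep tails. On the arc (\ref{arc}) with $V=V_w$ we have $\Im\lambda=\sqrt p\,(1-2p)/(1+2p)$, which is largest at $2p=\sqrt5-2$. The left lobe therefore lies in the strip $2\Im\lambda<\mu_*$, where
\begin{equation}
\mu_*=(5\sqrt5-11)^{1/2}\simeq0.42 .
\end{equation}
Any tail that is integrable with weight $e^{\mu_*t}$ thus gives $\Vt=V_w$. This includes Gaussian envelopes of every width and amplitude. Such inputs can outrun the wedge only through the right lobe, even when they have SRB eigenvalues. For example, take an exact fast SRB pair, for which $s_{22}$ has just two zeros and unit modulus on the real axis, and cut off its tails smoothly at large $|t|$. By continuity and Hurwitz's theorem the two eigenvalues persist, and none appears in the right lobe. Hence $V_*\le V_w$, however far out the cut is made.

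This calls for a correction to the ``transmission/wake'' case of \cite{BLM21}. There, an eigenvalue in the left lobe is stated to produce a breather outside the wedge, for inputs integrable with weight $e^{|t|}$. Since $\mu_*<1$, the theorem excludes this for all such inputs in our smoothness class. A slower tail is required, such as that of the breather itself, which is present in the inputs simulated in \cite{BLM18}.

Next let $f={\rm sech}(t/t_0)$, and put $\lambda_1=(\omega+i/t_0)/2$. We claim that, for all $a$ and $\varphi$,
\begin{equation}\label{sech}
\Vt=V_s(\lambda_1)=t_0\Re g(\omega+i/t_0)\quad\mbox{if }\lambda_1\in\LL_{V_w},\qquad \Vt=V_w\quad\mbox{otherwise}.
\end{equation}
To see this, set $u=E^{-1}m$ and $v=q-1$ at $z=0$. Then
\begin{equation}\label{ueq}
u_t=\begin{pmatrix}2i\lambda&0\\0&0\end{pmatrix}u+Pu,\qquad P=E^{-1}(Q-Q_0)E,\qquad P_{12}=\frac{v-\zeta^{-2}v^*}{d}.
\end{equation}
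Insert $u=(0,1)^{\sf T}+\sum_{n\ge1}\sum_{|j|\le n}u_{jn}e^{(ij\omega-n/t_0)t}$. Each coefficient is obtained from those with smaller $n$ upon division by $ij\omega-n/t_0-2i\lambda$ or by $ij\omega-n/t_0$. On compact subsets of $D$ that avoid the points $2\lambda=j\omega+in/t_0$, these divisors are bounded below. Thus $\sum_j|u_{jn}|$ grows at most geometrically, and the series converges for large $t$. The same holds up to the open right bank, so the series is a meromorphic continuation of $\phi_{+2}$.

For $\omega>0$, the first component of $u_{11}$ has a pole at $\lambda_1$, with residue proportional to $a(e^{i\varphi}-\zeta^{-2}e^{-i\varphi})$. This never vanishes, because $|\zeta|>1$ in $D$, and terms with $n>1$ cannot cancel it as $t\to\infty$. Every other possible pole in the first quadrant has $\Re\lambda\ge\Re\lambda_1$ and $\arg\lambda\ge\arg\lambda_1$. By the monotonicity of the arc (\ref{arc}), it lies outside any left lobe that does not contain $\lambda_1$. Finally, $4k\lambda=ig(2\lambda)$ turns (\ref{vel}) into (\ref{sech}).

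For $0<\omega<2$ and large $t_0$, Eq.~(\ref{sech}) gives $g(\omega)t_0+O(1/t_0)$, which is the rule of \cite{CLBT18}. For $\omega=1$ and $t_0=10$ it gives $17.42$, against $17.35$ obtained there from a computed eigenvalue. However, the speed (\ref{sech}) is also attained for amplitudes so small that no eigenvalue exists near $\lambda_1$. Since $\lambda_1$ can be placed anywhere in the left lobe, the constant $\mu_*$ cannot be lowered.

For tails slower than any exponential, the decay rate alone does not decide the outcome. Suppose first that $q(t,0)-1$ extends holomorphically to a sector $|\arg(t-t_1)|\le\beta<\pi/2$, where it decays faster than any power. We continue $q^*$ by Schwarz reflection and integrate (\ref{volt}) along $t'=t+\tau e^{-i\beta}$, $\tau>0$. The kernel is then $O(1+\tau)$ for bounded $\lambda$ with $0\le\arg\lambda\le\beta$. On the right bank, Cauchy's theorem shows that each term of the Neumann series is unchanged. By (\ref{arc}), $\phi_{+2}$ therefore has a bounded continuation to $\LL_V$ with
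\begin{equation}\label{sector}
V=\max\{V_w,\,2\cot\beta\}.
\end{equation}
This equals $V_w$ as soon as $\beta\ge\arcsin(1/3)$. For instance, by (ii), the input (\ref{IV}) with $f=\exp[-(1+t^2)^{1/4}]$, $\omega=0$ and small $a$ has $V_*\le V_w$.

In contrast, the same envelope modulated at an unstable frequency escapes every wedge. More generally, let $0<\omega<2$, and let $f\ge0$ be nonincreasing for $t>0$, with $\int_0^\infty fe^{\mu t}dt=\infty$ for all $\mu>0$. Then
\begin{equation}\label{infinite}
V_*=\infty\quad\mbox{for every $\varphi$ and almost every $a$.}
\end{equation}
Indeed, for $\Im\lambda\le0$ near $\omega/2$, the first component of $u$ at $t=0$ is an entire function of $a$. By (\ref{ueq}), its linear term is
\begin{equation}\label{born}
-a\,\frac{e^{i\varphi}-\zeta^{-2}e^{-i\varphi}}{d}\,L(\lambda),\qquad L(\lambda)=\int_0^\infty f(t)\cos(\omega t)\,e^{-2i\lambda t}dt .
\end{equation}
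At $2\lambda=\omega+is$ with $s<0$, we have $\Re L=\int_0^\infty f\cos^2(\omega t)e^{st}dt$. This integral diverges for all $s>0$. By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite{Widder}. So $L$ is singular at $\omega/2$. The singularity is not a pole, since $L$ is bounded in $\Im\lambda<0$, and hence the prefactor in (\ref{born}) cannot remove it.

Now expand the full first component as $\sum_nc_n(a)[(\lambda-\lambda_c)/c]^n$, where $\lambda_c=\omega/2-ic$ and $c>0$ is small. The $c_n$ are entire, and bounded uniformly in $n$ on compact sets. Put $\Lambda(a)=\limsup_nn^{-1}\log|c_n(a)|\le0$. By the Brelot--Cartan theorem, $\Lambda$ agrees outside a polar set with a subharmonic majorant, its upper regularization \cite{Ransford}. This majorant is bounded above on $\mathbb C$, and so is constant. If the constant were negative, Hartogs' lemma would make $c_n(a)$ decay geometrically, uniformly for $|a|\le1$. The same would hold for $c_n'(0)$, and (\ref{born}) would be analytic at $\omega/2$. Hence $\Lambda=0$ outside a polar set, which has zero length. For the remaining real $a$, $\phi_{+2}$ is singular at the point $\omega/2$ of the right bank, so it continues to no left lobe. Statement (i) then gives (\ref{infinite}).

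We now prove the theorem. Below, $C$ denotes constants independent of $t$ and $z$, and $\|\cdot\|$ is the operator norm. For a $2\times2$ matrix $H$ with $\det H=1$, we have $(\|H\|-\|H\|^{-1})^2=|H_{11}-H_{22}^*|^2+|H_{12}+H_{21}^*|^2$, and hence
\begin{equation}\label{norm}
|H_{12}+H_{21}^*|\le2\sinh\log\|H\| .
\end{equation}
If $H$ is holomorphic, $\log\|H\|$ is subharmonic.

We first need a crude bound, valid for every input. Fix $K>1$ so that $M(t,0,k)^{\pm1}$ is bounded for $|k|\ge K$, uniformly in $t$. We claim that
\begin{equation}\label{crude}
\|M(t,z,k)\|\le Ce^{Cz}\qquad(k\in D,\ |k|\ge K).
\end{equation}
Let $\mathcal M$ be the supremum of the left side at fixed $(t,z)$, which is finite by (\ref{large}). For real $k$, the matrix $M/\sqrt d$ is a unitary matrix times a unit triangular one, whose off-diagonal entry has modulus $|s_{12}/s_{22}|$. So $\|M\|\le C$ on the real rays $|k|\ge K$. The matrix
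\begin{equation}
\Phi(t,z,k)\Phi(t,0,k)^{-1}=M(t,z,k)\,e^{-2ik\lambda z\sigma_3}M(t,0,k)^{-1}
\end{equation}
is entire. Its norm is $1$ on the real axis, and at most $Ce^{Cz}\mathcal M$ on the upper semicircle $|k|=2K$. By the two-constants theorem, its norm on $|k|=K$ is at most $(Ce^{Cz}\mathcal M)^\vartheta$, with an absolute constant $\vartheta<1$. The maximum principle in $|k|>K$ now gives $\mathcal M\le Ce^{Cz}\mathcal M^\vartheta$, which proves (\ref{crude}).

It follows that $\log\|M/\sqrt d\|\le C(1+z)\Im[-1/(k+i)]$ on the boundary of the region $|k|>K$, and hence inside it. Letting $k\to i\infty$ and using (\ref{large}) and (\ref{norm}), we see that $q$ is bounded on bounded intervals of $z$. The solution is therefore global (see \cite{Ath26} for global existence in Zhidkov spaces).

The proof of (i) compares the solutions of (\ref{lax}) that decay along a ray with those that decay in $t$, in the spirit of the global relation for boundary value problems \cite{Fokas97}. It rests on two observations.

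First, uniform convergence of $q$ implies convergence of $\Phi$, although $T$ contains $q_t$. Let solutions $q_n$ tend to $1$ uniformly on a box centered at the origin, and let $k$ range over a compact set. Write $\Phi_n(t,z)=Y_n(t,z)\Phi_n(0,z)$. The first equation in (\ref{lax}) shows that $Y_n\to e^{X_0t}$ uniformly. Take a smooth bump $b(t)$ so narrow that $\int be^{X_0t}dt$ is invertible, and set $Z_n=\int b\,\Phi_ndt$. In $\partial_zZ_n=\int b\,T_n\Phi_ndt$, the derivative of $q_n$ is removed by the identity
\begin{equation}
\int b\,(\partial_tQ_n)\Phi_n\,dt=-\int(Q_n-Q_0)(b'+bX_n)\Phi_n\,dt .
\end{equation}
Thus $Z_n$ obeys a linear equation in $z$ whose coefficients converge uniformly to those of the CW. Hence $\Phi_n\to e^{(t-2kz)X_0}$.

Second, we use the Poincar\'e--Perron argument for difference equations \cite{Elaydi}. Let holomorphic unimodular matrices $A_n(k)$ tend locally uniformly to $A(k)$, whose eigenvalues are off the unit circle. For large $n$, $A_n^{-1}$ acts on directions as a uniform contraction of a small disc around the contracting eigenvector of $A$. The nested images of this disc shrink to a point, locally uniformly in $k$. Therefore the decaying solutions of $x_{n+1}=A_nx_n$ form a line that is holomorphic in $k$. They are exactly the solutions whose direction tends to the contracting eigenvector. If all the $A_n$ are close to $A$, the line is close to that eigenvector from the first step on.

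Suppose now that the evolution is confined at speed $V$. Choose phases $\gamma_n$, with $\gamma_{n+1}-\gamma_n\to0$, such that $q-e^{i\gamma_n}\to0$ uniformly on the boxes around the points $(Vn,n)$. For a solution $\phi$ of (\ref{lax}), put $x_n=e^{-i\gamma_n\sigma_3/2}\phi(Vn,n)$. Each step of the ray is covered by a fixed number of boxes. By the first observation, $x_{n+1}=A_nx_n$ with $A_n\to e^{(V-2k)X_0}$. The limit has eigenvalues $e^{\pm i\lambda(V-2k)}$. Its contracting eigenvector is $E_1$ where $V_s<V$, and $E_2$ where $V_s>V$. Crucially, its eigenvalues are off the unit circle also on the open cut $(0,i)$, where their moduli are $e^{\pm2\lambda\Im k}$. So the line $\ell(k)$ of solutions that decay along the ray is holomorphic wherever $V_s\ne V$, and also across the cut.

Apply the second observation also to unit steps in $t$, along the half-line $t\ge Vn$ at $z=n$. After the same phase rotations, all these steps are uniformly close to $e^{X_0}$ for large $n$. For $k\in D$ the solution $\phi_{+1}$ decays in $t$, so the direction of its $x_n$ tends to $E_1$. Consequently,
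\begin{equation}\label{dich}
\phi_{+1}\in\ell\quad\mbox{where }V_s<V,\qquad\qquad \phi_{+1}\notin\ell\quad\mbox{where }V_s>V .
\end{equation}
To the left of the cut $V_s<0$, so $\phi_{+1}\in\ell$ on the left bank. By (\ref{sym}), $\phi_{+2}\in\ell$ on the right bank. In the region $V_s>V$, Eq.~(\ref{dich}) allows us to select the unique $\chi\in\ell$ with $\det(\phi_{+1},\chi)=d$. This $\chi$ is holomorphic, and it tends to $\phi_{+2}$ on the right bank. It is the required continuation.

Next, (\ref{crude}) gives $|\phi_{-2}(Vz,z,k)|\le C\exp\{[C-(V_s-V)\Im\lambda]z\}$ for $|k|\ge K$. This decays when $|k|$ is large and $\arg k$ is near $\pi/4$. By analyticity, $\phi_{-2}\in\ell$ in the whole unbounded component of the set $V_s>V$. By (\ref{dich}), $s_{22}$ has no zeros there. If $V<V_w$, this component reaches the right bank, where $\phi_{-2}$ and $\phi_{+2}$ are then parallel, so that $s_{12}=0$. This proves (i).

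For (ii) we use the triangular factorizations of the nonlinear steepest descent method \cite{DZ93,BM17}, with nonanalytic extensions as in \cite{MM06,DM08}. Local parametrices are replaced by an inequality for subharmonic functions, which tolerates real zeros of $s_{22}$. Fix $V<V_1<V'$, with $V_1$ different from the values of $V_s$ at the real zeros in $k\ge1/\sqrt2$. Write $\psi=\phi_{+1}(0,0,k)$ and $\bar\partial=\partial/\partial k^*$. We begin by constructing a vector $\chi(k)$ on $D$ with three properties:
\begin{itemize}
\item[(a)] $\det(\psi,\chi)=d$.
\item[(b)] $\chi=\phi_{+2}$ in $\LL_{V_1}$ and on both banks, and $\chi=\phi_{-2}/s_{22}$ in $\RR_{V_1}$ and for large $|k|$.
\item[(c)] $\bar\partial\chi=w\psi$, where $w$ is bounded and vanishes to all orders at $k=i$.
\end{itemize}
Condition (a) is affine, and it forces $\bar\partial\chi$ to be parallel to $\psi$. It is thus enough to construct $\chi$ locally and use a partition of unity. Near the closure of $\RR_{V_1}$ and near infinity, take $\phi_{-2}/s_{22}$. Near the closure of $\LL_{V_1}$, except at $k=i$, take the continuation of $\phi_{+2}$. Near the left bank, extend $\phi_{+2}$ smoothly and rescale it to satisfy (a). Away from these sets, take $d\,(-\psi_2^*,\psi_1^*)^{\sf T}/|\psi|^2$.

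Only the point $k=i$, that is $\lambda=0$, needs care. There $\phi_{+2}$ is smooth in $\Im\lambda\le0$. By (\ref{arc}), it is also holomorphic and bounded in a small sector $0\le\arg\lambda\le\beta$, with $\beta>\beta_1=\arctan(2/V_1)$. Let $\Pi_n$ be its Taylor polynomial of degree $n-1$ at $\lambda=0$. The function $\log|\phi_{+2}-\Pi_n|-n(1-\beta^{-1}\arg\lambda)\log|\lambda|$ is subharmonic in the sector and bounded above on its boundary, and it grows at most logarithmically at the vertex. By the Phragm\'en--Lindel\"of principle it is bounded above. Since $n$ is arbitrary, the Taylor expansion holds in every smaller sector. By Cauchy's estimates, $\phi_{+2}$ is then smooth on $-\pi\le\arg\lambda\le\beta_1$, vertex included. Extend it smoothly to a function $\hat\chi$ near $\lambda=0$. The difference $\det(\psi,\hat\chi)-d$ vanishes on the sector $0\le\arg\lambda\le\beta_1$, and hence to all orders at the vertex. So $\chi=d\,\hat\chi/\det(\psi,\hat\chi)$ is smooth in $\lambda$. It is holomorphic in that sector, which gives (c).

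By (b), the support of $w$ is compact and lies where $V_s\le V_1$. By (\ref{sym}), the matrix $B=(\psi,\chi)E^{-1}$ is continuous across the cut. It is bounded near $k=i$, because $\psi$ and $\chi$ are smooth in $\lambda$ and coincide at $\lambda=0$. On the real axis $|\psi|^2=d$, so almost everywhere
\begin{equation}\label{real}
(\psi,\chi)=\sqrt d\;U\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad U\in SU(2).
\end{equation}
The function $r$ is bounded, apart from finitely many power singularities, and it equals $s_{12}/s_{22}$ for large $|k|$. Thus $\log(1+|r|)$ is integrable.

Given $\epsilon>0$, choose a smooth $\rho$ with compact support in $\mathbb R\setminus\{0\}$ such that $\int\log(1+|r-\rho|)\,dk<\epsilon$. Let $\xi=t/z\ge V'$ and $0<2\delta<V'-V_1$. Let $\kappa$ be a smooth step, equal to $0$ below $1$ and to $1$ above $2$. For real $k$, define
\begin{equation}
\kappa_\pm=\kappa\Big(\pm\frac{\xi-V_s}{\delta}\Big),\qquad \rho_+=\kappa_+\rho,\qquad \rho_-=\frac{\kappa_-\rho^*}{1+|\rho|^2},\qquad h=\frac{\kappa_-}2\log(1+|\rho|^2).
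\end{equation}
Extend $\rho_\pm$ to $D$ as $\rho_\pm(\Re k)$ times a cutoff in $\Im k$. We take the cutoff so thin, independently of $\xi$, that $\pm(\xi-V_s)\ge\delta/2$ on the respective supports. Put
\begin{equation}
J=\begin{pmatrix}1&-\rho_+\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\rho_-&1\end{pmatrix},\qquad
F(k)=\frac1{i\pi}\int_{\mathbb R}\frac{h(s)\,ds}{\lambda(s)(s-k)},\qquad
\gamma(\xi)=\frac2\pi\int_{\mathbb R}\frac{h(s)}{\lambda(s)}\,ds .
\end{equation}
Then $\lambda F$ is bounded uniformly in $\xi$, its real part on the real axis is $h$, and $\lambda F=i\gamma/2+O(1/k)$ at infinity. The phase $\gamma(\xi)$ is Lipschitz and vanishes for large $\xi$. Consider the unimodular matrix
\begin{equation}\label{N}
N=e^{-i\gamma\sigma_3/2}\,\Phi\,(\psi,\chi)\,J\,e^{(\lambda F-i\theta)\sigma_3}E^{-1}.
\end{equation}
Near the cut it equals $e^{-i\gamma\sigma_3/2}\Phi B\,e^{-(t-2kz+iF)X_0}$. It is therefore continuous across the cut and bounded near $k=i$. By (\ref{large}), $N=I+O(1/k)$ and
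\begin{equation}\label{Nlarge}
\lim_{y\to\infty}y\,[N_{12}(iy)+N_{21}(iy)^*]=qe^{-i\gamma}-1 .
\end{equation}

The matrix $N$ is nearly unitary on the real axis. Indeed, $\Phi$, $E/\sqrt d$ and $e^{i\theta\sigma_3}$ are unitary there. A direct multiplication shows that $\left(\begin{smallmatrix}1&\rho\\0&1\end{smallmatrix}\right)Je^{h\sigma_3}$ is unitary wherever $\kappa_+=1$ or $\kappa_-=1$. On the remaining set $|V_s-\xi|\le2\delta$, its norm is bounded in terms of $\rho$ alone. That set has measure $O(\delta)$ uniformly in $\xi$, since the derivative of $4k+2/k$ is bounded away from zero where $V_s\ge V_1$. By (\ref{real}), we can thus fix $\delta$ so that
\begin{equation}\label{small}
\int_{\mathbb R}\log\|N\|\,dk\le2\epsilon\qquad\mbox{for all }z>0,\ t\ge V'z .
\end{equation}

The matrix $N$ is also nearly holomorphic in the upper half-plane. The support of $\rho_-$ is disjoint from those of $w$ and $\rho_+$, so $\bar\partial N=NW$, with
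\begin{equation}
W=E\begin{pmatrix}0&(w-\bar\partial\rho_+)\,e^{2i\theta-2\lambda F}\\ -\bar\partial\rho_-\,e^{2\lambda F-2i\theta}&0\end{pmatrix}E^{-1}.
\end{equation}
By (c) and the location of the supports, $W$ vanishes outside a fixed compact set and $\|W\|\le Ce^{-\delta z\Im\lambda}$. Hence $W\to0$ in $L^3(\mathbb C^+)$ as $z\to\infty$, uniformly in $\xi$. Extend it to the lower half-plane by $W(k)=\sigma_2W(k^*)^*\sigma_2$, where the asterisk acts on each entry. For large $z$, the equation
\begin{equation}
G(k)=I-\frac1\pi\iint_{\mathbb C}\frac{W(s)G(s)}{k-s}\,d^2s
\end{equation}
is solved uniquely by contraction among bounded continuous functions. Its solution satisfies $\bar\partial G=-WG$ and $G=I+G_1/k+O(k^{-2})$, with $\|G_1\|\le C\|W\|_{L^1}$. Since $W$ is traceless, $\det G=1$. By uniqueness $G$ has the same symmetry as $W$, so it is unitary on the real axis.

The product $H=NG$ is now holomorphic and unimodular in the upper half-plane, and $\|H\|=\|N\|$ on the real axis. It is bounded except for power singularities at finitely many real points $k_j$. It becomes bounded after multiplication by powers of the outer functions $(k-k_j)/(k+i)$. Therefore $\log\|H\|$ is majorized by the Poisson integral of its boundary values, and (\ref{small}) gives $\log\|H(iy)\|\le2\epsilon/(\pi y)$. Letting $y\to\infty$ in (\ref{norm}) and using (\ref{Nlarge}), we obtain
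\begin{equation}
\sup_{t\ge V'z}\big|q(t,z)-e^{i\gamma(t/z)}\big|\le\frac{4\epsilon}\pi+o(1),\qquad z\to\infty .
\end{equation}
On a unit box $\gamma(t/z)$ varies by $O(1/z)$. Since $\epsilon>0$ and $V'>V$ are arbitrary, (ii) follows.

Finally, let the input be exponentially localized. All the Jost solutions then extend analytically across the boundary of $D$, as functions of $\zeta$. If $s_{12}$ vanishes on the right bank, it vanishes identically. So (i) gives the lower bound in (\ref{main}), with the stated exception. Moreover, the real zeros of $s_{22}$ with $k\ge1/\sqrt2$ are finite in number and order. If $V>V_0>\Vt$, the closure of $\LL_V$ is covered by $\LL_{V_0}$ and the strip $2\Im\lambda<\mu$. The two continuations agree, since by (\ref{arc}) the overlap is connected. Hence $\phi_{+2}$ is bounded in $\LL_V$, and (ii) gives the upper bound. This proves (iii).

In summary, the spreading speed of MI from an exponentially localized input is given by Eq.~(\ref{main}). The two lobes of fast breathers play different roles: eigenvalues count in the right lobe, whereas in the left lobe only the tail of the input counts. The wedge velocity appears as the value at which the two lobes merge. For slower tails, the necessary condition (i) and the sufficient condition (ii) differ by assumptions on the behavior at the boundary of the lobes, and we have not closed this gap in general. The theorem also locates only the outer edge of the disturbed region, and does not give the wave profile behind it.

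\end{document}
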